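\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}\thetheorem.\ }
\newenvironment{pfclaim}{\noindent\emph{Proof of the claim. }}
{\hfill$\Diamond$\par\smallskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathscr O}
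\newcommand{\cP}{\mathscr P}
\newcommand{\cU}{\mathscr U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}
\title{Break decompositions on the punctured disc, via Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction (A Shorter Way Up)}

\subsection{The summit}
Fix an algebraically closed field $K$ of characteristic zero, complete for a rank one valuation with residue characteristic $p>0$ and value group $\Gamma_K\subset\R_{>0}$. Fix also a local ring $\Lambda$ in which $p$ is invertible, and which is the filtered union of its finite subrings. A \emph{local system} will be a locally constant \'etale sheaf of free $\Lambda$-modules of finite rank.

Let $F$ be a local system on the punctured disc $\D(1)^*$, an adic space with coordinate $\xi$. Just inside each circle $|\xi|=r$ sits a point $\eta(r)$ of rank two, and R.~Huber's ramification theory \cite{Hu2} cuts the stalk $F_r$ at that point into pieces $F_r(\gamma)$. The \emph{breaks} $\gamma$ have the form $\gamma^\flat\varpi^{\gamma^\natural}$, where $\gamma^\flat\in(0,1]$, $\gamma^\natural\in\Q$, and $\varpi$ is infinitesimally smaller than $1$. The smaller the break, the wilder the piece. One says that $F$ has \emph{bounded ramification} if its Swan conductor
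$$
\sw(F,r):=\sum_\gamma\gamma^\natural\cdot\rk_\Lambda F_r(\gamma)
$$
stays bounded above as $r\to0$.

The main theorem of L.~Ramero's paper \cite[\S4.2]{Ra1} asserts that, for such an $F$, the decompositions at all small radii come from a single one :
$$
F_{|U}=\bigoplus_{(q,c)}M(q,c),\qquad
M(q,c)_{\eta(r)}=F_r(c\,r^q\varpi^q).
$$
Here $(q,c)$ runs through $\Q\times\Gamma_K$, and $U$ is a connected open subset containing $\eta(r)$ for every small $r$. We give a short proof of this result (theorem \ref{th_main}), in which $U$ comes out to be a whole punctured disc.

\subsection{The routes already opened}
Ramero first proves that a certain total conductor is a convex function of $\log r$. This takes a study of discriminants, an algebraization theorem, semi-stable reduction, vanishing cycles and modular representations. He then isolates the individual breaks by twisting $F$ with sheaves built from the logarithm. His $U$ is a punctured disc from which infinitely many discs have been removed.

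He expected that no removal should be necessary, and proved this in the sequel \cite[\S3.2]{Ra2}, which builds on \cite{Ra1} and adds local Fourier transforms and a principle of stationary phase. So the stronger statement is also his, and only the proof given here is new. More recently, A.~Bah \cite{Bah} has obtained the convexity theorem in the framework of Abbes and Saito, again by way of nearby cycles. I know of no other proof of the decomposition.

\subsection{The climb, in three pitches}
We look only at the smallest break, split it off, and argue by induction on the rank. Let $\mu(r)$ be the least value of $\gamma^\flat$ at the radius $r$, and let $X$ be the smallest Galois covering of an annulus on which $F$ becomes constant.

First, the functions $g$ on $X$ whose Taylor series $g(\xi(1+z))$ converge for $|z|\le s$ are exactly the invariants of a higher ramification group (proposition \ref{prop_taylor}). In particular, $\mu(r)$ is a radius of convergence.

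Second, the three circles theorem then shows that $-\log\mu$ is convex in $\log r$. It grows at most linearly, and its slopes lie in a discrete set. Hence $\mu(r)=cr^q$ for small $r$ (proposition \ref{prop_monomial}).

Third, since $\mu$ is a monomial, the Taylor coefficients of $g$ can be rescaled into a bounded sequence of functions on $X$. If such a sequence tends to zero at one of the points under consideration, it does so at the others (lemma \ref{lem_vitali}). So the last ramification group is the same at all these points, and is therefore normal in the monodromy group. Averaging over it splits $F$ (proposition \ref{prop_split}).

\subsection{What we carry}
We take from outside Huber's theory at one fixed radius, which is already needed to state the theorem and is recalled in \S\ref{sec_huber}. We also use the stability of connectedness under extension of $K$, and textbook facts on valuations and affinoid spaces. No result of \cite{Ra1} or \cite{Ra2} is used. The proof involves no semi-stable reduction, no cohomology and no Fourier transform, and the convexity of the total conductor is never needed.

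\subsection{Borrowed rope}
Measuring upper ramification by connected components over small discs is an idea of Abbes and Saito \cite{AS}. For analytic curves it was developed by Temkin \cite{Tem}, and Bojkovi\'c and Poineau \cite{BP} related the jumps to radii of convergence. Proposition \ref{prop_taylor} is a version of this for Huber's filtration, proved from scratch. Lemma \ref{lem_vary} is essentially the continuity theorem of \cite[\S3.3]{Ra1}, with a different proof; see \cite{Wew} for an approach by semi-stable reduction.

The convexity of the logarithm of the inverse radius of convergence goes back to Hartogs. The principle that a log-linear radius forces a splitting is familiar for $p$-adic differential equations, from the work of Christol and Mebkhout, Kedlaya \cite[Ch.11--12]{Ked}, and Poineau and Pulita \cite{PP}; it served as our model. Non-archimedean theorems of Montel type, where the limit is analytic only over a larger field, are found in \cite{FKT} and \cite{RV}. The step that I have not seen elsewhere is the third one, which applies such an argument on the covering in order to prove that a ramification group is normal.

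\section{Preliminaries on valuations}

\subsection{Annuli and their coverings}
Let $\Gamma$ be the group of symbols $\gamma=\gamma^\flat\varpi^{\gamma^\natural}$ with $\gamma^\flat\in\R_{>0}$ and $\gamma^\natural\in\Q$. We order it by declaring that $\gamma<1$ if $\gamma^\flat<1$, or if $\gamma^\flat=1$ and $\gamma^\natural>0$. (Our $\varpi$ is written $1-\varepsilon$ in \cite{Ra1}.) As usual we adjoin a least element $0$, with $0^\flat:=0$.

\para
For $a<b$ in $\Gamma_K$, let $\D(a,b)$ be the annulus $a\le|\xi|\le b$, let $A=A(a,b)$ be its ring of functions, which is a principal ideal domain, and set $E:=\mathrm{Frac}\,A$. Each $r\in(a,b)\cap\Gamma_K$ gives two valuations $\eta^+(r)$ and $\eta^-(r)$ of $E$, by the rule
$$
\Big|\sum_jc_j\xi^j\Big|_{\eta^\pm(r)}:=\max_j|c_j|\,(r\varpi^{\pm1})^j .
$$
We also write $\eta(r):=\eta^+(r)$. The $\flat$-part of both is the Gauss valuation $|\cdot|_r$. Let $\eta$ be either of them, and $\cO_\eta\subset E$ its valuation ring. The above maximum is attained by a single term, so every $h\in E^\times$ can be written
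\begin{equation}\label{eq_lead}
h=c\,\xi^j(1+m)\qquad\text{with $c\in K^\times$, $j\in\Z$, $|m|_\eta<1$.}
\end{equation}
In particular, $\varpi$ is the largest value $<1$ taken by $\eta$.

\para\label{par_cover}
A \emph{covering} of $\D(a,b)$ will mean a connected finite \'etale Galois covering $X$. We write $G$ for its group, $B$ for its ring of functions, which is a domain and a free $A$-module, and $L:=\mathrm{Frac}\,B$. The points $x$ of $X$ over $\eta$ are the extensions of $\eta$ to $L$. They take values in $\Gamma\cup\{0\}$, and $G$ permutes them transitively. We denote by $G_x$ the stabilizer of $x$. The rank one valuations $y=x^\flat$ are the points of $X$ over $|\cdot|_r$. If $g\in B$ has characteristic polynomial $Y^n+c_1Y^{n-1}+\cdots+c_n$ over $A$, then
\begin{equation}\label{eq_norm}
\|g\|_r:=\max_y|g|_y=\max_i|c_i|_r^{1/i}.
\end{equation}
Therefore $\log\|g\|_r$ is a convex function of $\log r$ : this is the three circles theorem.

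Since $K$ is algebraically closed, a connected $K$-affinoid space remains connected over every complete valued extension $K'$ of $K$ \cite[\S3.2]{Con}. So $X_{K'}$ is again a covering, and $B\widehat\otimes_KK'$ is a domain.

\para\label{par_triv}
A local system $F$ of rank $d$ on $\D(a,b)$ becomes constant on a covering. Indeed, trivialize $F$ on finitely many affinoids which are \'etale over $\D(a,b)$ and cover it. By quasi-compactness the transition functions take finitely many values, so they lie in $\mathrm{GL}_d(\Lambda_0)$ for a finite subring $\Lambda_0\subset\Lambda$. They define a torsor under this finite group, which is represented by a finite \'etale space over $\D(a,b)$ \cite[2.2.3]{Hu1}. A connected component $X$ of this space is a covering, and $F$ corresponds to a \emph{faithful} representation of its group $G$ on $V:=\Lambda^d$. We call $(X,G,V)$ a \emph{trivialization} of $F$.

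\subsection{Ramification groups}\label{sec_huber}
Let $x$ be a point of a covering, lying over $\eta=\eta^\pm(r)$, and let $e$ be the order of $G_x$. The following facts are due to Huber \cite{Hu2}.

\smallskip\noindent
(H1) (\emph{Absence of defect}, \cite[\S5]{Hu2}.) The value group of $x$ is $\Gamma_K\cdot\varpi^{\Z/e}$. An element $t\in L$ with $|t|_x=\varpi^{1/e}$ is called a \emph{uniformizer}.

\smallskip\noindent
(H2) (\emph{Upper numbering}, \cite[\S2]{Hu2}.) For $\sigma\in G_x$, the value $j_x(\sigma):=|\sigma t/t-1|_x$ does not depend on the uniformizer $t$, and vanishes only for $\sigma=1$. Set
$$
\beta_x(\sigma):=\prod_{\sigma'\in G_x}\max(j_x(\sigma),j_x(\sigma')).
$$
For $\delta<1$ in $\Gamma$, the set $G_x^\delta:=\{\sigma\in G_x\mid\beta_x(\sigma)\le\delta\}$ is a normal $p$-subgroup of $G_x$.

\smallskip\noindent
(H3) (\emph{Breaks}, \cite[\S8]{Hu2}.) Every $\Lambda[G_x]$-module $V$ has a unique finite $G_x$-stable decomposition $V=\bigoplus_{\gamma\le1}V(\gamma)$ such that
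$$
V^{G_x^\delta}=\bigoplus_{\gamma>\delta}V(\gamma)\qquad\text{for every $\delta<1$.}
$$
The $\gamma$ with $V(\gamma)\ne0$ are the \emph{breaks} of $V$. If $(X,G,V)$ is a trivialization of $F$, we get a decomposition of the stalk $F_\eta$, which is independent of the choices and functorial in $F$. For $\eta=\eta(r)$ it is written $F_r=\bigoplus F_r(\gamma)$.

\smallskip\noindent
(H4) (\emph{Hasse--Arf theorem}, \cite[Th.4.1 and \S8]{Hu2}.) The Swan conductor $\gamma^\natural\cdot\rk_\Lambda F_r(\gamma)$ of each piece is an integer. (The rank may be computed over the residue field of $\Lambda$.)

\begin{lemma}\label{lem_adapted}
There is a uniformizer $t$ at $x$ such that $|\sigma t|_x=1$ for every $\sigma\in G\setminus G_x$. Such a $t$ generates $L$ over $E$.
\end{lemma}
\begin{proof}
Let $O$ be the integral closure of $\cO_\eta$ in $L$. Its maximal ideals $\fm_{x'}$ correspond to the points $x'$ over $\eta$, and its localizations at these ideals are the valuation rings of the $x'$ \cite[Ch.VI, \S8.6]{Bou}. So $O$ contains a uniformizer $t_0$ at $x$. By the Chinese remainder theorem, choose $t\in O$ congruent to $t_0$ modulo $\fm_x^2$, and to $1$ modulo $\fm_{x'}$ for all $x'\ne x$. This $t$ has the required values. No $\sigma\notin G_x$ fixes it, in view of these values, and no $\sigma\ne1$ in $G_x$ fixes it, by (H2).
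\end{proof}

\begin{lemma}\label{lem_base}
Let $K'$ be a complete algebraically closed extension of $K$, and $x'$ a point of $X_{K'}$ over $\eta^\pm(r)$, with image $x\in X$. Then $G_{x'}=G_x$ and $\beta_{x'}=\beta_x$.
\end{lemma}
\begin{proof}
We have $G_{x'}\subset G_x$, and $\varpi^{1/e}$ is a value of $x'$. By (H1) the two groups are equal, and a uniformizer at $x$ is also one at $x'$.
\end{proof}

\para
We now move the radius. Given $x$ over $\eta^\pm(r)$, we say that $r'\in\Gamma_K$ is \emph{near} $r$ if it is sufficiently close to $r$, with $r'<r$ for the sign $+$ and $r'>r$ for the sign $-$. Define an automorphism of the group $\Gamma$ by
$$
\lambda(\gamma):=\gamma\cdot(r'/r)^{\pm\gamma^\natural},
$$
and set $\lambda(0):=0$. Any given finite set of inequalities in $\Gamma$ is preserved by $\lambda$, once $r'$ is near $r$.

\begin{lemma}\label{lem_vary}
For $r'$ near $r$, there is a point $x'$ over $\eta^\pm(r')$ with $G_{x'}=G_x$ and $\beta_{x'}=\lambda\circ\beta_x$. Consequently, the breaks of a local system at $\eta^\pm(r')$ are the images under $\lambda$ of its breaks at $\eta^\pm(r)$, with the same ranks.
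\end{lemma}
\begin{proof}
The dominant term of a Laurent series at $\eta^\pm(r)$ remains dominant for $r'$ near $r$. Hence, for any given $h\in E$, we have $|h|_{\eta^\pm(r')}=\lambda(|h|_{\eta^\pm(r)})$ for $r'$ near $r$. For $g\in L^\times$, let $S_r(g)$ be the multiset of the values $|\sigma g|_x$, for $\sigma\in G$, and define $S_{r'}(g)$ likewise, using any point over $\eta^\pm(r')$. These multisets are read off the Newton polygons of the characteristic polynomial of $g$. Therefore
\begin{equation}\label{eq_multi}
S_{r'}(g)=\lambda(S_r(g))\qquad\text{for $r'$ near $r$.}
\end{equation}

Take $t$ as in lemma \ref{lem_adapted}. Then $S_{r'}(t)$ consists of $e$ copies of $\lambda(\varpi^{1/e})<1$, all its other members being $1$. Choose $x'$ over $\eta^\pm(r')$ with $|t|_{x'}=\lambda(\varpi^{1/e})$. The $\natural$-part of this value is $1/e$, so $G_{x'}$ has at least $e$ elements, by (H1). It follows that $G_{x'}$ is exactly the set of the $e$ elements $\sigma$ with $|\sigma t|_{x'}<1$, and that a $K$-multiple of $t$ is a uniformizer at $x'$.

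Now, for any $g\in L^\times$, one passes from $S_r(g)$ to $S_r(gt)$ by replacing $e$ copies of $|g|_x$ with $e$ copies of $|gt|_x$. So $|g|_x$ is the only value that occurs more often in $S_r(g)$ than in $S_r(gt)$. The same description holds for $|g|_{x'}$, and \eqref{eq_multi} gives
$$
|g|_{x'}=\lambda(|g|_x)\qquad\text{for $r'$ near $r$.}
$$
Taking $g=\sigma t$ we find $G_{x'}=G_x$. Taking $g=\sigma t/t-1$ we find $j_{x'}=\lambda\circ j_x$. Both assertions follow, since $\lambda$ preserves the finitely many inequalities involved in (H2) and (H3).
\end{proof}

\section{Study of the Taylor series}

Throughout this chapter we assume that $\Gamma_K=\R_{>0}$, and $X$ is a covering of $\D(a,b)$, with the notation of \eqref{par_cover}.

\subsection{Radius of convergence}
The derivation $\partial:=d/d\xi$ extends uniquely to $B$ and to $L$. Set $D_n:=\xi^n\partial^n/n!$. The Taylor expansion
$$
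\tau:L\to L[[z]],\qquad g\mapsto\sum_{n\ge0}D_n(g)\,z^n
$$
is a ring homomorphism with $\tau(\xi)=\xi(1+z)$. For $\eta=\eta^\pm(r)$ we have
\begin{equation}\label{eq_contract}
|D_nh|_\eta\le|h|_\eta\qquad\text{for every $h\in E$ and $n\in\N$.}
\end{equation}
For $h\in A$ this is clear, since $D_n\xi^j=\binom jn\xi^j$. It extends to quotients, since for $h\neq0$ it says that $\tau(h)/h$ lies in the group $1+z\cO_\eta[[z]]$.

For $x$ over $\eta$ and a real number $s\in(0,1)$, set
$$
G_x(s):=\{\sigma\in G_x\mid\beta_x(\sigma)^\flat\le s\}.
$$
This is the $p$-group $G_x^\delta$, for $\delta=s\varpi^{-N}$ with $N$ large. By (H3),
\begin{equation}\label{eq_invariants}
V^{G_x(s)}=\bigoplus_{\gamma^\flat>s}V(\gamma)\qquad
\text{for every $\Lambda[G_x]$-module $V$.}
\end{equation}

\begin{proposition}\label{prop_taylor}
Let $y:=x^\flat$, let $s\in(0,1)$, and let $g\in B$.
\begin{enumerate}
\item $g$ is fixed by $G_x(s)$ if and only if $|D_ng|_y\,s^n\to0$ as $n\to\infty$.
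\item In that case, $|D_ng|_y\,s^n\le\|g\|_r$ for every $n\in\N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Omega$ be the completion of $L$ at $y$, with valuation ring $\Omega^\circ$, and let $R\subset\Omega[[z]]$ be the Tate algebra of series converging for $|z|\le s$. By \eqref{eq_contract}, $\tau$ maps $E$ into $R$, and the Gauss norm of $\tau(h)$ in $R$ equals $|h|_r$, for every $h\in E$. Assertion (ii) follows at once from \eqref{eq_norm}, by applying $\tau$ to the characteristic equation of $g$.

For (i), consider $C:=L\otimes_{E,\tau}R$. This is a finite \'etale $R$-algebra, Galois with group $G$, and so it is a product of domains. The map $\tau$ extends to a map of $R$-algebras $C\to\Omega[[z]]$, which factors through one of these domains, say $C_0$. It is injective on $C_0$, since $C_0$ is integral over $R$. Let $H\subset G$ be the stabilizer of $C_0$, so that $C_0^H=R$. The map $L\to C_0$ is injective and $H$-equivariant. Hence $\tau(g)$ lies in $R$ if and only if $g$ is fixed by $H$. It remains to show :

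\begin{claim}
$H=G_x(s)$.
\end{claim}
\begin{pfclaim}
Take $t$ as in lemma \ref{lem_adapted}, and let
$$
P(Y):=\prod_{\sigma\in G}(Y-\sigma t)=\sum_ia_iY^i\in\cO_\eta[Y],
\qquad\cP(z,Y):=\sum_i\tau(a_i)Y^i.
$$
The affinoid space $Z$ of $C$ is the curve $\cP=0$ over the disc $|z|\le s$. Its fibre over $z=0$ consists of the points $(0,\sigma t)$, and $\sigma\in H$ if and only if $(0,\sigma t)$ and $(0,t)$ lie on the same connected component of $Z$.

Put $Y=t+w$. By \eqref{eq_contract} we may write
$$
\cP(z,t+w)=P(t+w)+z\cdot W(z,w)\qquad\text{with $W\in\Omega^\circ[[z,w]]$,}
$$
and $W(0,0)=\sum_iD_1(a_i)t^i$. We check that this is a unit of $\Omega^\circ$. The choice of $t$ gives $|a_0|_\eta=\varpi$, so $a_0=c\,\xi^{\pm1}(1+m)$ as in \eqref{eq_lead}; by \eqref{eq_contract} we deduce $|D_1a_0|_\eta=\varpi$. For $i>0$, the coefficient $a_i$ is the sum of a constant and an element of value $\le\varpi$, so $|D_1(a_i)t^i|_x<\varpi$. Thus $|W(0,0)|_x=\varpi$, and $|W(0,0)|_y=1$.

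By the formal inverse function theorem over $\Omega^\circ$, the functions $\cP(z,t+w)$ and $w$ are therefore coordinates on the open bidisc $|z|,|w|<1$. So $w$ identifies the curve $\cP=0$ in this bidisc with the open unit disc. On this curve $|z|=|P(t+w)|$, since $|W|=1$. Consequently, $w$ identifies the part $|w|<1$ of $Z$ with the domain
$$
|w|<1,\qquad\prod_{\sigma\in G}|w-(\sigma t-t)|\le s.
$$
Let $u\in(0,1)$ be the unique solution of
\begin{equation}\label{eq_herbrand}
\prod_{\sigma\in G}\max(u,|\sigma t-t|_y)=s.
\end{equation}
The domain contains the closed disc $|w|\le u$, and contains no point with $u<|w|\le u'$, if $u'>u$ is close enough to $u$. So this disc is the connected component of $(0,t)$ in $Z$, and
$$
H=\{\sigma\in G\mid|\sigma t-t|_y\le u\}.
$$
Finally, $|\sigma t-t|_y$ equals $1$ for $\sigma\notin G_x$, and equals $j_x(\sigma)^\flat$ for $\sigma\in G_x$. The left-hand side of \eqref{eq_herbrand} is a strictly increasing function of $u$, whose value at $j_x(\sigma)^\flat$ is $\beta_x(\sigma)^\flat$. So $j_x(\sigma)^\flat\le u$ if and only if $\beta_x(\sigma)^\flat\le s$.
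\end{pfclaim}
\end{proof}

\para\label{par_sides}
A subgroup of $G$ is determined by its invariants in $B$. So $G_x(s)$ depends only on $y=x^\flat$, and we shall write it $G_y(s)$. Every $y$ over $|\cdot|_r$ comes both from a point over $\eta^+(r)$ and from a point over $\eta^-(r)$. By \eqref{eq_invariants}, the $\flat$-parts of the breaks of a local system, counted with their ranks, are therefore the same at $\eta^+(r)$ and at $\eta^-(r)$.

\subsection{Bounded sequences of functions}
The next lemma is an analogue of Vitali's convergence theorem.

\begin{lemma}\label{lem_vitali}
Let $a<a'<b'<b$, let $X'$ be a connected component of the preimage of $\D(a',b')$ in $X$, and let $y_1,y_2\in X'$ lie over the Gauss valuations of radii $r_1,r_2\in[a',b']$. Let $(h_n)$ be a sequence in $B$ such that $\|h_n\|_r\le\kappa$ for some constant $\kappa$, all $n\in\N$ and all $r\in(a,b)$. If $|h_n|_{y_1}\to0$, then $|h_n|_{y_2}\to0$.
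\end{lemma}
\begin{proof}
It suffices to show that $\lim_\cU|h_n|_{y_2}=0$ for every non-principal ultrafilter $\cU$ on $\N$. Let $K_\infty$ be the Banach ring of bounded sequences in $K$. Its quotient $K^*$ by the kernel of the seminorm $\lim_\cU|\cdot|$ is a complete valued field extending $K$. Set
$$
A':=A(a',b'),\qquad B':=\cO(X'),\qquad
A^*:=A'\widehat\otimes_KK^*,\qquad B^*:=B'\otimes_{A'}A^*.
$$
Since $X'$ is connected, $B^*$ is a domain, by \eqref{par_cover}.

Let $S$ be the ring of Laurent series with coefficients in $K_\infty$ that converge for $a'\le|\xi|\le b'$. An element $f\in S$ is a sequence $(f_n)$ in $A'$, and reduction of its coefficients defines a map of $A'$-algebras $S\to A^*$, written $f\mapsto f^*$. The tails of the series $f_n$ are small uniformly in $n$, so
\begin{equation}\label{eq_limit}
|f^*|_r=\lim_\cU|f_n|_r\qquad\text{for every $r\in[a',b']$.}
\end{equation}
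By Cauchy's inequalities, a sequence in $A$ that is uniformly bounded for the radii in $(a,b)$ lies in $S$. This applies to the coordinates of the $h_n$ in a basis of $B$ over $A$, because these are the traces of the products of $h_n$ with the elements of the dual basis. So $(h_n)$ is an element of $B\otimes_AS$, and it has an image $h^*\in B^*$.

Let $c_{1,n},\dots,c_{m,n}$ be the non-leading coefficients of the characteristic polynomial of $h_n\in B'$ over $A'$. Then $c_i:=(c_{i,n})_n$ lies in $S$, and $c_1^*,\dots,c_m^*$ are the corresponding coefficients for $h^*$ over $A^*$. Up to sign, $c_{m,n}$ is the product of the $m$ conjugates of $h_n$ in $B'$, whence
$$
|c_{m,n}|_{r_1}\le\kappa^{m-1}|h_n|_{y_1}\to0 .
$$
By \eqref{eq_limit}, $c_m^*=0$. So $h^*$ has norm zero, and as $B^*$ is a domain, $h^*=0$. Then all the $c_i^*$ vanish, that is, $\lim_\cU|c_{i,n}|_{r_2}=0$ for every $i$. Since $|h_n|_{y_2}\le\max_i|c_{i,n}|_{r_2}^{1/i}$, the lemma follows.
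\end{proof}

\section{Local systems on the punctured disc}

\subsection{The smallest break}
In this section we still assume that $\Gamma_K=\R_{>0}$. Let $F\ne0$ be a local system of rank $d$ on some punctured disc. For small $r$, set
$$
\mu_F(r):=\min\{\gamma^\flat\mid F_r(\gamma)\ne0\}\in(0,1].
$$
We use the variable $\rho:=-\log r$.

\begin{definition}
We say that $F$ is \emph{moderate} if there is $N\in\N$ such that $\mu_F(r)\ge r^N$ for all small $r$.
\end{definition}

\begin{lemma}\label{lem_moderate}
If $F$ has bounded ramification, it is moderate.
\end{lemma}
\begin{proof}
Set $\delta(\rho):=-\sum_\gamma\log\gamma^\flat\cdot\rk_\Lambda F_r(\gamma)$. By lemma \ref{lem_vary} with the sign $+$, the function $\delta$ is affine on a small interval $[\rho,\rho']$, with slope $\sw(F,r)$. By \eqref{par_sides} and the same lemma with the sign $-$, it is also continuous from the left. So $\delta$ is a continuous function whose right derivative is eventually bounded above, and it grows at most linearly. Finally, $-\log\mu_F(r)\le\delta(\rho)$.
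\end{proof}

\para
Let $(X,G,V)$ be a trivialization of $F$ over $\D(a,b)$, and let $r\in(a,b)$, $s\in(0,1)$. Since $G$ acts faithfully on $V$, \eqref{eq_invariants} shows that $s<\mu_F(r)$ if and only if the groups $G_y(s)$, for $y$ over $|\cdot|_r$, are trivial. By proposition \ref{prop_taylor}(i),
\begin{equation}\label{eq_radius}
s<\mu_F(r)\quad\Longleftrightarrow\quad
\|D_ng\|_r\,s^n\to0\ \text{ for every $g\in B$.}
\end{equation}
Letting $s$ tend to $\mu_F(r)$ from below in proposition \ref{prop_taylor}(ii), we also get
\begin{equation}\label{eq_cauchy}
\|D_ng\|_r\cdot\mu_F(r)^n\le\|g\|_r\qquad\text{for every $g\in B$ and $n\in\N$.}
\end{equation}

\begin{proposition}\label{prop_monomial}
If $F$ is moderate, there are $q\in\Q$ and $c\in\R_{>0}$ such that $\mu_F(r)=cr^q$ for all small $r$.
\end{proposition}
\begin{proof}
On each annulus, \eqref{eq_radius} gives
$$
-\log\mu_F(r)=\sup_{g\in B}\,\limsup_{n\to\infty}\,
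\max\Big(0,\frac1n\log\|D_ng\|_r\Big).
$$
Suprema and upper limits of convex functions are convex. So $-\log\mu_F$ is a convex function of $\rho$, by \eqref{eq_norm}. By lemma \ref{lem_vary}, its right derivative is the $\natural$-part of the smallest break of $F_r$, which lies in $\frac1{d!}\Z$, by (H4). This derivative is non-decreasing, and it is bounded above because $F$ is moderate. Hence it is eventually constant.
\end{proof}

\begin{proposition}\label{prop_split}
Suppose that $\mu_F(r)=cr^q<1$ for all $r<b_0$, with $q\in\Q$, and let $r_0<b_0$. Then there is a decomposition $F_{|\D(r_0)^*}=M\oplus F'$ such that, for every $r\le r_0$,
$$
M_r=\bigoplus_{\gamma^\flat=cr^q}F_r(\gamma),\qquad
F'_r=\bigoplus_{\gamma^\flat>cr^q}F_r(\gamma).
$$
\end{proposition}
\begin{proof}
Choose $a<a'<r_0<b<b_0$ and a trivialization $(X,G,V)$ of $F$ over $\D(a,b)$. Let $X'$ be a connected component of the preimage of $\D(a',r_0)$, and $G'\subset G$ its stabilizer. For $y\in X'$ over $|\cdot|_r$, set $H_y:=G_y(cr^q)$.

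\begin{claim}
The group $H_y$ is independent of $r\in[a',r_0]$ and of $y\in X'$.
\end{claim}
\begin{pfclaim}
Choose $\alpha\in K$ with $|\alpha|=c$, and an integer $v>0$ with $vq\in\Z$. For $g\in B$, set
$$
h_n:=(\alpha^v\xi^{vq})^n\cdot(D_ng)^v\in B.
$$
For every $r\in(a,b)$ and every $y$ over $|\cdot|_r$ we have
$$
|h_n|_y=\big(|D_ng|_y\cdot\mu_F(r)^n\big)^v .
$$
By \eqref{eq_cauchy}, $\|h_n\|_r\le\|g\|_r^v$, so the sequence $(h_n)$ is bounded as lemma \ref{lem_vitali} requires. By proposition \ref{prop_taylor}(i), $g$ is fixed by $H_y$ if and only if $|h_n|_y\to0$. By lemma \ref{lem_vitali}, this condition is independent of $y\in X'$. So the groups $H_y$ have the same invariants in $B$, and they coincide.
\end{pfclaim}

Call this group $H$. It is a $p$-subgroup of $G'$, and it is normal in $G'$, because $\sigma H_y\sigma^{-1}=H_{\sigma y}$. Thus
$$
\pi:=\frac1{|H|}\sum_{\sigma\in H}\sigma
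$$
is a central idempotent of $\Lambda[G']$, and it defines a projector of $F$ over $\D(a',r_0)$. By \eqref{eq_invariants}, for $a'<r\le r_0$ its stalk at $\eta(r)$ is the projection onto the sum of the $F_r(\gamma)$ with $\gamma^\flat>cr^q$, along the other pieces. An endomorphism of a local system on a connected space is determined by any one stalk. So these projectors glue as $a'\to0$. Let $M$ be the kernel and $F'$ the image of the resulting projector. Their stalks are free, since $\Lambda$ is local.
\end{proof}

\subsection{Break decomposition}
We return to an arbitrary value group $\Gamma_K$. As in \cite{Ra1}, order $\Gamma_0:=\Q\times\Gamma_K$ by setting $(q,c)\le(q',c')$ if $q>q'$, or if $q=q'$ and $c\le c'$. Equivalently, $cr^q\le c'r^{q'}$ for all small $r$. Let $\Gamma_0^+$ be the set of elements $\le(0,1)$.

\begin{theorem}\label{th_main}
Let $F$ be a local system on $\D(1)^*$ with bounded ramification. Then there exist $r_0\in\Gamma_K$ with $r_0\le1$, and a finite decomposition into local systems
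$$
F_{|\D(r_0)^*}=\bigoplus_{(q,c)\in\Gamma_0^+}M(q,c)
$$
such that $M(q,c)_{\eta(r)}=F_r(c\,r^q\varpi^q)$ for every $(q,c)\in\Gamma_0^+$ and every $r\le r_0$ in $\Gamma_K$.
\end{theorem}
\begin{proof}
Suppose first that $\Gamma_K=\R_{>0}$. In view of lemma \ref{lem_moderate}, it suffices to prove the assertion for all moderate local systems on punctured discs. We argue by induction on the rank, the case $F=0$ being trivial.

By proposition \ref{prop_monomial}, $\mu_F(r)=cr^q$ for small $r$, and $(q,c)\in\Gamma_0^+$ since $\mu_F\le1$. If $(q,c)=(0,1)$, set $M:=F$ and $F':=0$. Otherwise $\mu_F(r)<1$ for small $r$, and proposition \ref{prop_split} gives $F=M\oplus F'$ on a smaller punctured disc. In either case $M\ne0$, and every break $\gamma$ of $M_r$ has $\gamma^\flat=cr^q$, for all small $r$. By lemma \ref{lem_vary}, $\gamma^\flat(r'/r)^{\gamma^\natural}=c\,r'^{\,q}$ for $r'$ near $r$, so $\gamma^\natural=q$. Thus $c\,r^q\varpi^q$ is the only break of $M_r$, and we set $M(q,c):=M$. The breaks of $F'_r$ have $\flat$-part $>cr^q$. So $F'$ is zero or moderate, and the inductive hypothesis supplies the remaining summands.

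In general, choose a complete algebraically closed extension $K'$ of $K$ with value group $\R_{>0}$. By lemma \ref{lem_base}, $F$ and its pull-back $F_{K'}$ have the same break decompositions at the radii in $\Gamma_K$. By lemma \ref{lem_vary}, $\sw(F_{K'},r)=\sw(F_{K'},r')$ for $r'<r$ near $r$. Since $\Gamma_K$ is dense, it follows that $F_{K'}$ has bounded ramification. So it decomposes over some $\D(r_0)^*_{K'}$, and we may take $r_0\in\Gamma_K$.

If $(X,G,V)$ is a trivialization of $F$ over $\D(a,r_0)$, then $X_{K'}$ is connected. Hence $F$ and $F_{K'}$ have the same endomorphism ring $\mathrm{End}_{\Lambda[G]}(V)$ over this annulus. The projectors of the decomposition therefore descend to $K$, compatibly as $a\to0$. Lastly, if $M(q,c)\ne0$, then $cr_0^q$ is the $\flat$-part of a break of $F_{r_0}$, so $c\in\Gamma_K$.
\end{proof}

The open subset $U:=\D(r_0)^*$ is connected, meets every disc centered at the origin, and contains $\eta(r)$ for every $r\le r_0$. So theorem \ref{th_main} contains the main theorem of \cite{Ra1}. The usual complements come with it.

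\begin{corollary}
Let $F$ and $F'$ have bounded ramification, with summands $M(\alpha)$ and $M'(\alpha')$, for $\alpha,\alpha'\in\Gamma_0^+$.
\begin{enumerate}
\item $\sw(F,r)=\sum q\cdot\rk_\Lambda M(q,c)$ for all small $r$, and each term of this sum lies in $\N$.
\item $F\otimes_\Lambda F'$ and $\mathscr Hom_\Lambda(F,F')$ have bounded ramification.
\item On a small punctured disc, $M(\alpha)\otimes_\Lambda M'(\alpha')$ and $\mathscr Hom_\Lambda(M(\alpha),M'(\alpha'))$ lie in the summand of index $\min(\alpha,\alpha')$ if $\alpha\ne\alpha'$, and in the sum of those of index $\ge\alpha$ if $\alpha=\alpha'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assertion (i) follows from the theorem and (H4). For the rest we may assume, as above, that $\Gamma_K=\R_{>0}$. The rules analogous to (iii) hold for the break decompositions of the stalks at $\eta(r)$, directly by (H3). They show that the two local systems in (ii) are moderate. So these decompose, by the first part of the proof of the theorem, and their Swan conductors are eventually constant. Then (iii) may be checked on the stalk at $\eta(r)$, for a single small $r$.
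\end{proof}

\begin{remark}
Bounded ramification is defined in \cite[\S4.2]{Ra1}, for artinian $\Lambda$, by asking that the Swan conductor have a finite limit as $r\to0$. That conductor differs from ours only by the factor $\mathrm{length}(\Lambda)$, so this condition implies ours.

The introduction of \cite{Ra1} rephrases it as the finite generation of $H^1(\D(b)^*,F)$. This also implies our condition, for the following reason, on which nothing above depends. The reduction $\overline F$ of $F$ modulo the maximal ideal of $\Lambda$ has the same $\sw$ as $F$. It embeds in $F$, because $\Lambda$ is artinian, so $H^1(\D(b)^*,\overline F)$ has finite dimension. For $a'<a<b$, the map
$$
H^1_c(\D(a,b),\overline F{}^\vee)\to H^1_c(\D(a',b),\overline F{}^\vee)
$$
is injective, since the complement of the smaller annulus is connected and not proper, and so carries no non-zero section with proper support. By Poincar\'e duality \cite[Ch.7]{Hu1}, the restriction maps on $H^1(-,\overline F)$ are surjective. Hence $H^1(\D(b)^*,\overline F)$ maps onto every $H^1(\D(a,b),\overline F)$. Finally, Huber's Euler--Poincar\'e formula \cite[Th.10.2]{Hu2} says that
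$$
\dim H^1(\D(a,b),\overline F)-\dim H^0(\D(a,b),\overline F)
$$
is the sum of $\sw(F,a)$ and the Swan conductor at the outer boundary point. The latter does not depend on $a$, so $\sw(F,a)$ is bounded above.
\end{remark}

\end{document}
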